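\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\DeclareMathOperator{\E}{\mathbb E}
\DeclareMathOperator{\PP}{\mathbb P}
\newcommand{\ep}{\varepsilon}
\newcommand{\de}{\delta}
\newcommand{\bep}{\bar\varepsilon}
\newcommand{\bde}{\bar\delta}
\newcommand{\Sph}{\mathbb S^2}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\pje}{\psi_{j,\eta}}
\newcommand{\bje}{\beta_{j,\eta}}
\newcommand{\hbje}{\widehat\beta_{j,\eta}}
\newcommand{\zje}{\zeta_{j,\eta}}
\newcommand{\ezj}{\eta\in\mathcal Z_j}
\newcommand{\ind}[1]{\mathbf 1_{\{#1\}}}

\begin{document}

\title{A short proof of the rates of needlet thresholding\\
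in blind spherical deconvolution}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We revisit the needlet estimator proposed by Vareschi for deconvolution on the
sphere from noisy observations of the signal and of the kernel. We give a short
proof of its $L^p$ rates over Besov balls, which treats all $1\le p\le\infty$ at
once and saves logarithmic factors. Outside one negligible event the argument is
deterministic. It covers all values of the parameters for which the announced
rates are true. For the remaining values, which have smoothness $s<1$ and $p>2$,
we show by an example that these rates are false. A one-line change of the
threshold restores them on the whole range.
\end{abstract}

\section{Introduction}

\subsection{Statistical framework}

A real function $f\in L^2(\Sph)$ is to be estimated from the pair
\begin{equation}\label{model}
g_\ep=Kf+\ep W,\qquad K_\de=K+\de B .
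\end{equation}
Here $K$ is an unknown convolution operator, that is, a weighted average of
rotations, and $W,B$ are independent Gaussian white noises. The levels
$\ep,\de\in(0,1/e]$ are known, and no relation between them is assumed. The error
is measured in $L^p(\Sph)$ and $f$ ranges over a ball of the Besov space
$B^s_{\pi,r}$, with $s>2/\pi$. The letter $\pi$ always denotes this index.

\subsection*{Case of a known operator}

For $\de=0$, Kerkyacharian, Pham Ngoc and Picard \cite{KPP} invert $K$ on each
space of spherical harmonics, and then threshold the result in the needlet frame
of Narcowich, Petrushev and Ward \cite{NPW1,NPW2}. Working in the density model,
they obtain rates for every $L^p$ loss. For direct observations, Donoho \cite{D}
and Donoho, Johnstone, Kerkyacharian and Picard \cite{DJKP} had shown that
thresholding can be analysed deterministically, on the event that all noise
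coefficients lie below the threshold. We borrow this idea from them.

\subsection*{Resolution when $K$ is unknown}

Inverse problems with a noisy operator are studied in \cite{EK,HR}. Delattre,
Hoffmann, Picard and Vareschi \cite{DHPV} exploit the block structure of a
convolution: they discard the blocks of $K_\de$ that are close to singular, and
reach the optimal $L^2$ rates up to logarithms. Vareschi \cite{V} combines this
step with needlet thresholding. The resulting procedure is called \textbf{BND},
and its $L^p$ rates \cite[Theorems 3.2 and 3.3]{V} are our subject. All references
to \cite{V} are to the arXiv text.

The only earlier argument we know for these rates is the original one. It cuts the
error on a coefficient into terms numbered I to IX, and derives a tail bound and
two moment bounds. It then splits the risk into four sums, once for $p<\infty$ and
once for $p=\infty$. Our proof needs neither these bounds nor the splitting. The
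noise in the retained blocks and the bias due to the discarded ones are put into a
single block diagonal operator, and one bound on its norm controls both. The rest
is a scalar inequality and a geometric sum.

The statement of \cite{V} needs a correction, and we determine it exactly.
Theorem~\ref{thm:main} proves the rates for \textbf{BND} under a condition
\eqref{cond}, which holds in particular if $s\ge1$, if $\pi\le2$, or if $p\le2$.
Theorem~\ref{thm:false} shows that they are false for \textbf{BND} whenever
\eqref{cond} fails. Theorem~\ref{thm:star} proves them without \eqref{cond}, for
the variant that drops a resolution level as soon as one of its blocks is
discarded. No result of \cite{V}, \cite{DHPV} or \cite{KPP} is used in the proofs.

\subsection{Harmonic analysis on \texorpdfstring{$\Sph$}{the sphere}}

Let $\mathbb H_l$ be the space of real spherical harmonics of degree $l$,
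identified with $\mathbb R^{2l+1}$ through an orthonormal basis. The projection of
a function $h$ on $\mathbb H_l$ is
\[
h^l(x)=\langle h,Z_l(x,\cdot)\rangle,\qquad
Z_l(x,y)=\frac{2l+1}{|\Sph|}\,P_l(x\cdot y),
\]
where $P_l$ is the Legendre polynomial, and $\|Z_l(x,\cdot)\|_2^2=(2l+1)/|\Sph|$.
A convolution maps each $\mathbb H_l$ to itself. As in \cite{V}, the model
\eqref{model} therefore means
\[
g_\ep^l=K^lf^l+\ep W^l,\qquad K_\de^l=K^l+\de B^l,\qquad l\ge0,
\]
where all entries of the vectors $W^l$ and of the square matrices $B^l$ are
independent $\mathcal N(0,1)$ variables. We write $\|\cdot\|$ for Euclidean and
operator norms. By \cite[Theorem II.13]{DS},
\begin{equation}\label{DS}
\PP\big(\|B^l\|>2\sqrt{2l+1}+t\big)\le e^{-t^2/2},\qquad t>0 .
\end{equation}
The same bound holds for $W^l$, which has the law of a column of $B^l$.

\section{Needlets}

\subsection{Construction of needlets}

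Fix a smooth function $b\ge0$ supported in $[1/2,2]$, with
$\sum_{j\ge0}b^2(x/2^j)=1$ for $x\ge1$. For $j\ge0$ put $b_j(l)=b(l/2^j)$ and
$L_j=\{l:2^{j-1}\le l<2^{j+1}\}$. The needlets of level $j$ are
\[
\pje=\sqrt{\lambda_\eta}\sum_{l\in L_j}b_j(l)Z_l(\eta,\cdot),\qquad\ezj .
\]
The nodes $\mathcal Z_j$ and weights $\lambda_\eta$ form a cubature formula exact
up to degree $2^{j+2}-2$, with $\#\mathcal Z_j\asymp4^j$ and
$\lambda_\eta\asymp4^{-j}$. We add a level $j=-1$ made of one constant function of
unit $L^2$ norm, with $L_{-1}=\{0\}$ and $b_{-1}(l)=\ind{l=0}$. Thus
$\sum_jb_j(l)^2=1$ for every $l\ge0$.

For a vector $x=(x_\eta)_{\ezj}$ of level $j$ we use the normalized norms
\[
|x|_p=2^{j(1-2/p)}\|x\|_{\ell^p},\qquad 1\le p\le\infty .
\]
The following facts are due to \cite{NPW1,NPW2}; see also
\cite[Section 2 and Lemma 2]{BKMP}.

\begin{proposition}
For every level $j$, every $1\le p\le\infty$ and every $h\in L^p(\Sph)$,
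\begin{gather}
\sum_{\ezj}\langle h,\pje\rangle\pje=\sum_{l\in L_j}b_j(l)^2h^l,\label{frame}\\
\Big\|\sum_{\ezj}x_\eta\pje\Big\|_p\le C|x|_p,\qquad
\big|(\langle h,\pje\rangle)_{\ezj}\big|_p\le C\|h\|_p .\label{Lp}
\end{gather}
\end{proposition}

Taking the inner product of \eqref{frame} with $h$ gives the first formula below.
The second follows from it with $h=\pje$, and the third from the definition of
$\pje$:
\begin{equation}\label{L2}
\sum_{\ezj}\langle h,\pje\rangle^2=\sum_{l\in L_j}b_j(l)^2\|h^l\|^2,\qquad
\|\pje\|_2\le1,\qquad\|\pje^l\|\le C2^{-j/2}.
\end{equation}

\subsection{Besov spaces}

Write $\bje=\langle f,\pje\rangle$ and $\beta_j=(\bje)_{\ezj}$. The ball
$B^s_{\pi,r}(M)$ consists of the functions $f$ for which
\[
|\beta_j|_\pi=2^{-js}\xi_j\quad\text{with}\quad\|\xi\|_{\ell^r}\le M .
\]
Since $\#\mathcal Z_j\asymp4^j$, comparison of $\ell^p$ norms gives
$|x|_p\le C2^{2j(1/p_0-1/p)_+}|x|_{p_0}$ for all $p,p_0\in[1,\infty]$. On the
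ball, therefore,
\begin{equation}\label{embed}
|\beta_j|_p\le C2^{-js_p},\qquad s_p=s-2(1/\pi-1/p)_+ .
\end{equation}
When $s>2/\pi$ we have $s_\infty>0$. Then $|\bje|\le C2^{-j}$, the series
$f=\sum\bje\pje$ converges uniformly, and $\|f\|_\infty\le C$.

\section{Estimation procedure}

Put $l_*=l\vee1$, and let $\nu\ge0$ and $0<Q_1\le Q_2$.

\begin{assumption}[Degree of ill-posedness]
The operator $K$ lies in the class $\mathcal K_\nu(Q_1,Q_2)$ defined by
$Q_1l_*^\nu\le\|(K^l)^{-1}\|\le Q_2l_*^\nu$ for all $l\ge0$.
\end{assumption}

The mean of $f$ is left implicit in \cite{V}. We estimate it as level $-1$, as in
\cite{KPP}, which is why $l=0$ is included. If the mean is known, as for a
density, that level can be deleted throughout.

\subsection{Main procedure}

We recall \textbf{BND}. Its tuning constants are
$\lambda,\kappa,\tau_{sig},\tau_{op}>0$. Write $\bar x=x\sqrt{|\log x|}$, and let
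$J$ be the largest integer with
$2^J\le\lambda\lfloor\bep^{-1}\wedge\bde^{-2}\rfloor$. A degree $l$ is \emph{kept}
if the least singular value of $K^l_\de$ is at least
\[
O_l=\kappa\sqrt{2l+1}\,\bde,
\]
and \emph{rejected} otherwise. Set $R^l=(K_\de^l)^{-1}$ if $l$ is kept and $R^l=0$
if not, so that $\|R^l\|\le1/O_l$. If $j\le J$ and $L_j$ contains a kept degree,
let $l_j$ be the smallest one and put
\[
S_j=\|R^{l_j}\|\big(\tau_{sig}\,\bep\vee\tau_{op}2^{-j/2}\bde\big).
\]
For all other $j$ put $S_j=\infty$. The estimator is
\[
\widetilde f=\sum_j\sum_{\ezj}\hbje\ind{|\hbje|>S_j}\pje,\qquad
\hbje=\sum_{l\in L_j}\langle R^lg_\ep^l,\pje^l\rangle .
\]
Our variant $f^*$ is defined by the same formula with the thresholds
\[
S_j^*=S_j\ \text{ if every degree in $L_j$ is kept},\qquad
S_j^*=\infty\ \text{ otherwise}.
\]

From now on we fix $1\le p,\pi,r\le\infty$, $s>2/\pi$, $M>0$ and a moment order
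$1\le q<\infty$. The risk of an estimator $\widehat f$ is
\[
\mathcal R(\widehat f)=\sup_{f\in B^s_{\pi,r}(M),\ K\in\mathcal K_\nu(Q_1,Q_2)}
\big(\E\|\widehat f-f\|_p^q\big)^{1/q}.
\]
For $d\in\{1,2\}$ and $a=\nu+d/2$, define
\[
\mu(d)=\frac{s}{s+a}\wedge\frac{s-2/\pi+2/p}{s-2/\pi+a}\in(0,1),\qquad
\rho_d(x)=\bar x^{\,\mu(d)}\,|\log x|^{\gamma(d)} .
\]
Here $\gamma(d)=0$, except in the critical case $p<\infty$, $s=a(p/\pi-1)$, where
$\gamma(d)=(1-\frac{\pi}{pr})_+$. For $p<\infty$, the first fraction attains the
minimum exactly when $s\ge a(p/\pi-1)$. For $p=\infty$ the second one does.

The symbols $\lesssim$, $\gtrsim$ and $\asymp$ hide constants that depend only on
the fixed parameters, the frame and the tuning constants. Constants written $c,C$
are moreover independent of $\kappa,\tau_{sig},\tau_{op}$. ``Large enough'' refers
to the fixed parameters and $\lambda$.

\begin{theorem}\label{thm:main}
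Suppose that
\begin{equation}\label{cond}
s\ge1\qquad\text{or}\qquad s-1+2/p\ge(\nu+1/2)\,\mu(1).
\end{equation}
Take $\kappa$ and $\tau_{sig}$ large enough. Take any $\tau_{op}>0$ if $s\ne1$,
and $\tau_{op}/\kappa$ large enough if $s=1$. Then
\[
\mathcal R(\widetilde f)\lesssim\rho_2(\ep)\vee\rho_1(\de).
\]
\end{theorem}

\begin{theorem}\label{thm:star}
Take $\kappa$, $\tau_{sig}$ and $\tau_{op}$ large enough. Whether or not
\eqref{cond} holds,
\[
\mathcal R(f^*)\lesssim\rho_2(\ep)\vee\rho_1(\de).
\]
\end{theorem}

These rates imply the ones announced in \cite{V}. There the critical case is only
considered for $r\le\pi$, and then $p\gamma(d)\le p-1$. So the choice $q=p<\infty$
bounds the expected $p$-th power of the loss by a multiple of
\[
|\log\ep|^{p-1}\bep^{\,p\mu(2)}\vee|\log\de|^{p-1}\bde^{\,p\mu(1)},
\]
which is \cite[Theorem 3.2]{V}. Outside the critical case, the factors
$|\log\ep|^{p-1}$ and $|\log\de|^{p-1}$ are not needed. The choice $p=\infty$,
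$q=1$ gives \cite[Theorem 3.3]{V}, where $\mu(d)$ is called $\mu'(d)$, without its
extra factors $\sqrt{|\log\ep|}$ and $\sqrt{|\log\de|}$.

\subsection{Limits of the procedure}

\begin{theorem}\label{thm:false}
Let $s<1$, let $\kappa$ be large enough, and let $\tau_{sig},\tau_{op}>0$ be
arbitrary. For all sufficiently small $\de$ and all $\ep\le\de^4$,
\[
\mathcal R(\widetilde f)\gtrsim
|\log\de|^{-1/4}\,\bde^{\,(s-1+2/p)/(\nu+1/2)} .
\]
\end{theorem}

If \eqref{cond} fails, this exponent is smaller than $\mu(1)$. Taking for $\ep$ a
high power of $\de$ then contradicts the rates of \cite{V} by a power of $\de$,
even when $Q_1=Q_2$. For $p=\infty$ and $s<1$, the risk of \textbf{BND} actually
tends to infinity.

The reason is that the kept degrees may form an irregular subset of $L_j$, and the
projection on such a set can have a large norm on $L^p$. The proof of
\cite[Lemma 4.3]{V} misses this at its term IX, where a partial sum of
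$\bje=\sum_l\langle f^l,\pje^l\rangle$ is bounded by $|\bje|$. The estimator $f^*$
never uses such partial sums.

\section{Proof of the theorems}

\subsection*{Preliminary lemmas}

Let $\widehat f$ stand for either $\widetilde f$ or $f^*$. Put $D^l=R^lK^l-\Id$.
Then
\[
\hbje-\bje=w_{j,\eta}+\zje,\qquad
w_{j,\eta}=\ep\sum_{l\in L_j}\langle R^lW^l,\pje^l\rangle,\qquad
\zje=\sum_{l\in L_j}\langle D^lf^l,\pje^l\rangle .
\]
We work on the events
\[
\Omega_0=\{\de\|B^l\|\le O_l/2\text{ for all }l\},\qquad
\Omega=\Omega_0\cap\{|w_{j,\eta}|\le S_j/4\text{ for all }j,\eta\}.
\]
The first lemma replaces the Neumann series argument of \cite{DHPV,V}.

\begin{lemma}\label{lem:op}
On $\Omega_0$, every kept degree satisfies
$\frac12Q_1l_*^\nu\le\|R^l\|\le2Q_2l_*^\nu$. Every degree, kept or not, satisfies
\begin{equation}\label{D}
\|D^l\|\le1\wedge2Q_2l_*^\nu O_l .
\end{equation}
\end{lemma}

\begin{proof}
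The least singular values $\sigma$ of $K^l$ and $\widehat\sigma$ of $K^l_\de$
differ by at most $O_l/2$. If $l$ is kept, then $\widehat\sigma\ge O_l$, so
$\|R^l\|/\|(K^l)^{-1}\|=\sigma/\widehat\sigma\in[\frac12,\frac32]$. In this case
$D^l=-\de R^lB^l$ has norm at most
$O_l\|R^l\|/2\le\frac12\wedge Q_2l_*^\nu O_l$. If $l$ is rejected, then
$\sigma\le2O_l$, so $\|D^l\|=1\le2O_l/\sigma\le2Q_2l_*^\nu O_l$.
\end{proof}

In particular, on $\Omega_0$ every finite threshold satisfies
\begin{equation}\label{S}
c\,\tau_{op}\,\bde\,2^{j(\nu-1/2)}\le S_j\lesssim t_j,\qquad\text{where}\quad
t_j=\bep\,2^{j\nu}+\bde\,2^{j(\nu-1/2)} .
\end{equation}

Let $u=\ep\vee\de$ and $m=2q(2\nu+7)$. Call an event \emph{negligible} if its
probability is $\lesssim u^m$. Since $u\le\rho_2(\ep)\vee\rho_1(\de)$, the next
lemma allows us to ignore such events.

\begin{lemma}\label{lem:event}
For $\kappa$ and $\tau_{sig}$ large enough, $\Omega^c$ is negligible, and every
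negligible event $E$ satisfies
$(\E[\|\widehat f-f\|_p^q\mathbf 1_E])^{1/q}\lesssim u$.
\end{lemma}

\begin{proof}
For $\kappa\ge8$, \eqref{DS} gives
$\PP(\Omega_0^c)\le\sum_l\de^{\kappa^2(2l+1)/32}\le2\de^{\kappa^2/32}$. Now
condition on a value of $B$ in $\Omega_0$. If $S_j<\infty$, then $w_{j,\eta}$ is a
centred Gaussian variable. By Lemma~\ref{lem:op}, its standard deviation is at
most $\ep\max_{l\in L_j}\|R^l\|\le C\ep\|R^{l_j}\|$. So $|w_{j,\eta}|>S_j/4$ has
probability at most $2\ep^{c\tau_{sig}^2}$. There are
$\lesssim4^J\lesssim\ep^{-2}$ such pairs $(j,\eta)$, and the first claim follows.

For a kept degree we have $R^lg^l_\ep=(\Id-\de R^lB^l)(f^l+\ep(K^l)^{-1}W^l)$ and
$\de\|R^l\|\le1$. Hence, by \eqref{Lp},
\[
\|\widehat f\|_\infty\lesssim2^J\sum_{l<2^{J+1}}\|R^lg_\ep^l\|
\lesssim2^J\sum_{l<2^{J+1}}(1+\|B^l\|)(1+l_*^\nu\|W^l\|).
\]
By \eqref{DS}, the $L^{2q}(\PP)$ norm of the right side is
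$\lesssim2^{J(\nu+3)}\lesssim u^{-2\nu-6}$. Since $\|f\|_\infty\le C$ and
$\PP(E)^{1/(2q)}\lesssim u^{2\nu+7}$, the Cauchy--Schwarz inequality gives the
second claim.
\end{proof}

The next lemma is the classical computation behind the two regimes of $\mu(d)$;
compare \cite{DJKP,KPP}. We use the following rule. The sum over $j$ of the
minimum of an increasing and a decreasing geometric sequence is at most a constant
times their common value at the real $j$ where they cross. The constant depends
only on the two ratios.

\begin{lemma}\label{lem:sum}
Let $d\in\{1,2\}$, $a=\nu+d/2$ and $0<x\le1/e$. The numbers
$A_j=\big|(|\bje|\wedge\bar x2^{j(a-1)})_{\ezj}\big|_p$ satisfy
$\sum_jA_j\lesssim\rho_d(x)$.
\end{lemma}

\begin{proof}
By \eqref{embed}, $A_j\lesssim\bar x2^{ja}\wedge2^{-js_p}$. The rule gives
$\sum_jA_j\lesssim\bar x^{\,s_p/(s_p+a)}$, which is the claim if $p\le\pi$ or
$p=\infty$. If $\pi<p<\infty$, the inequality
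$|\cdot|_p\le|\cdot|_\infty^{1-\pi/p}|\cdot|_\pi^{\pi/p}$ also gives
\[
A_j\le G_j\,\xi_j^{\pi/p}\lesssim G_j,\qquad
G_j=(\bar x2^{ja})^{1-\pi/p}(2^{-js})^{\pi/p}.
\]
If $s>a(p/\pi-1)$, then $G_j$ decreases. It crosses $\bar x2^{ja}$ where
$2^{-j(s+a)}=\bar x$, at the value $\bar x^{\,s/(s+a)}$.
If $s<a(p/\pi-1)$, then $G_j$ increases. It crosses $2^{-js_p}$ where
$2^{-j(s-2/\pi+a)}=\bar x$, at the value $\bar x^{\,s_p/(s-2/\pi+a)}$.
In the critical case $G_j=\bar x^{\,\mu(d)}$. By H\"older's inequality, the
$O(|\log x|)$ levels with $2^{-js_p}\ge\bar x$ then contribute
$\lesssim\bar x^{\,\mu(d)}|\log x|^{\gamma(d)}$. The other levels contribute
$\lesssim\bar x$.
\end{proof}

\begin{lemma}\label{lem:thr}
Let $\mathcal J$ be the set of levels $j$ with $\max_\eta|\zje|>S_j/4$. On
$\Omega$,
\[
\|\widetilde f-f\|_p\lesssim\rho_2(\ep)+\rho_1(\de)
+\sum_{j\in\mathcal J}|\zeta_j|_p .
\]
The same holds for $f^*$, with $S_j^*$ in place of $S_j$.
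\end{lemma}

\begin{proof}
The proof is the same for both estimators. Fix $(j,\eta)$, omit these indices, and
let $\theta=\widehat\beta\,\ind{|\widehat\beta|>S_j}-\beta$. We claim that
\begin{equation}\label{scalar}
|\theta|\lesssim(|\beta|\wedge t_j)+|\zeta|\,\ind{j\in\mathcal J}.
\end{equation}

Suppose that $S_j=\infty$. Then $j>J$, or some $l\in L_j$ is rejected and has
$\|D^l\|=1$. The definition of $J$ in the first case, and \eqref{D} in the second,
give $2^jt_j\gtrsim1$. Hence $|\theta|=|\beta|\lesssim2^{-j}\lesssim t_j$.

Suppose that $S_j<\infty$ and $|\zeta|\le S_j/4$, so that
$|\widehat\beta-\beta|\le S_j/2$. If $|\widehat\beta|>S_j$, then
$|\theta|\le S_j/2\le|\beta|$. If not, $|\theta|=|\beta|\le3S_j/2$. In both cases
\eqref{S} gives $|\theta|\lesssim|\beta|\wedge t_j$.

Finally, if $|\zeta|>S_j/4$, then $j\in\mathcal J$ and
$|\theta|\le S_j+|w|+|\zeta|\le6|\zeta|$.

This proves \eqref{scalar}. By \eqref{Lp} the loss is $\lesssim\sum_j|\theta_j|_p$,
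and we apply Lemma~\ref{lem:sum} with $(x,d)=(\ep,2)$ and with $(x,d)=(\de,1)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

\begin{proof}
By Lemmas~\ref{lem:event} and~\ref{lem:thr}, it suffices to show that
$\sum_{j\in\mathcal J}|\zeta_j|_p\lesssim\bde^{\,\mu(1)}$ on $\Omega_0$. Let
$a=\nu+1/2$. From \eqref{L2}, \eqref{D} and \eqref{embed},
\begin{equation}\label{key}
\max_\eta|\zje|\le|\zeta_j|_2\le\max_{l\in L_j}\|D^l\|\;|\beta_j|_2
\le C\big(1\wedge\kappa\bde2^{ja}\big)2^{-js_2},
\end{equation}
where $s_2=s\wedge(1+s-2/\pi)$.

Let $s\ge1$. Comparing \eqref{key} with \eqref{S}, we see that every
$j\in\mathcal J$ satisfies $2^{j(s_2-1)}\le C\kappa/\tau_{op}$. If $s>1$, then
$s_2>1$, so these levels are bounded by a constant, and by \eqref{key} they
contribute $\lesssim\bde$. If $s=1$, then $s_2=1$, and $\mathcal J$ is empty as
soon as $\tau_{op}>C\kappa$.

Let $s<1$, so that $s_2=s$. We have $s-(1-2/p)_+\ge a\mu(1)$. For $p\ge2$ this is
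\eqref{cond}, and for $p<2$ it follows from $\mu(1)\le s/(s+a)$. Since
$|\zeta_j|_p\lesssim2^{j(1-2/p)_+}|\zeta_j|_2$ and $0<\mu(1)<1$, \eqref{key} gives
\[
\sum_j|\zeta_j|_p\lesssim\sum_j\big(1\wedge\bde2^{ja}\big)2^{-ja\mu(1)}
\lesssim\bde^{\,\mu(1)} .\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:star}}

We remove from $K^l_\de$ the one column of noise that acts on $f^l$. This is the
leave-one-out device of entrywise perturbation theory (see
\cite[Chapter 4]{CCFM}), combined with the Sherman--Morrison formula.

\begin{proof}
By Lemmas~\ref{lem:event} and~\ref{lem:thr}, it suffices to show that
$|\zje|\le S_j^*/4$ for all $j,\eta$, outside a negligible event.

Write $f^l=\|f^l\|e^l$ with $e^l$ a unit vector, and put
\[
z^l=B^le^l,\qquad H^l=K^l_\de-\de z^l(e^l)^T .
\]
The $z^l$ are independent standard Gaussian vectors. They are independent of the
family $(H^l)$, which involves only the restrictions of the $B^l$ to
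$(e^l)^\perp$. Let $v^l=\de(H^l)^{-1}z^l$ if $H^l$ has an inverse of norm at most
$4Q_2l_*^\nu$, and let $v^l=0$ otherwise.

Given $(H^l)$, and for a fixed function $\phi$, the sum
$\sum_{l\in L_j}\langle v^l,\phi^l\rangle$ is centred Gaussian with standard
deviation at most $C\de2^{j\nu}\|\phi\|_2$. At each level $j\le J$ we take for
$\phi$ the functions
\[
e^l,\qquad\pje^l,\qquad\sum_{k\in L_j}\|f^k\|\,\pje^k
\qquad(l\in L_j,\ \ezj).
\]
There are $\lesssim8^J\lesssim\de^{-6}$ of them in all. By a union bound, outside
a negligible event they all satisfy
\begin{equation}\label{tests}
\Big|\sum_{l\in L_j}\langle v^l,\phi^l\rangle\Big|\le y_j\|\phi\|_2,\qquad
y_j=C\bde2^{j\nu},
\end{equation}
for a suitable $C$.

Assume $\Omega_0$ and \eqref{tests}, and let $S_j^*<\infty$, so that every
$l\in L_j$ is kept. Lemma~\ref{lem:op} gives $\frac12Q_1l_*^\nu\le1/O_l$. Hence
$y_j\le C\kappa^{-1}2^{-j/2}$, and $y_j\le\frac142^{-j/2}\le\frac12$ for large
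$\kappa$. Also $\|H^l-K^l_\de\|\le O_l/2$, so
$\|(H^l)^{-1}\|\le2\|R^l\|\le4Q_2l_*^\nu$, and therefore $H^lv^l=\de z^l$. Let
$\alpha_l=\langle v^l,e^l\rangle$, so that $|\alpha_l|\le y_j$. Then
$K_\de^lv^l=(1+\alpha_l)\de z^l$, which gives
\[
D^lf^l=-\|f^l\|\,\de R^lz^l=-\frac{\|f^l\|}{1+\alpha_l}\,v^l .
\]
Since $|(1+\alpha_l)^{-1}-1|\le2y_j$, we obtain from \eqref{tests} and \eqref{L2}
\begin{align*}
|\zje|&\le\Big|\sum_{l\in L_j}\|f^l\|\langle v^l,\pje^l\rangle\Big|
+2y_j\sum_{l\in L_j}\|f^l\|\,|\langle v^l,\pje^l\rangle|\\
&\le y_j\|f\|_2\max_l\|\pje^l\|+2y_j^2\|f\|_2\;\le\;C\bde2^{j(\nu-1/2)} .
\end{align*}
By \eqref{S}, this is at most $S_j^*/4$ when $\tau_{op}$ is large enough.
\end{proof}

\subsection{Proof of Theorem \ref{thm:false}}

The two proofs above do not depend on this part. We find a window of degrees in
which the operator can prescribe which blocks are kept. We then choose that set by
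the classical random sign argument.

\begin{proof}
Let $\de\to0$. Write $\Lambda=\sqrt{|\log\de|}$, $N=\bde^{-1/(\nu+1/2)}$,
$n=2l+1$ and $k_l=(Q_2l^\nu)^{-1}$. Let
\[
I=\big\{l\ge1:\ \tfrac15\de\sqrt n\le k_l-O_l\le\tfrac25\de\sqrt n\big\}.
\]
The condition says that $(Q_2\de\,l^\nu\sqrt{2l+1})^{-1}$ lies in
$[\kappa\Lambda+\frac15,\kappa\Lambda+\frac25]$. So $I$ is an interval of
$\asymp N/\Lambda$ integers, all of order $N$. Since $\ep\le\de^4$, we have
$\bep\le\bde^2$ and $2^J\ge\lambda\bde^{-2}/4$. On the other hand
$\max I\le(Q_2\kappa\bde)^{-2}$, so $\max I<2^J$ for large $\kappa$. The set
$\mathcal L$ of levels $j$ such that $L_j$ meets $I$ thus has bounded size, and
its elements satisfy $j\le J$ and $2^j\asymp N$.

\medskip\noindent\emph{Prescribing the kept degrees.}
Let $E$ be the event that, for every $l\in I$,
\[
\|B^l\|\vee\|W^l\|\le3\sqrt n,\qquad|B^l_{11}|\le\tfrac1{10}\sqrt n,\qquad
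\min_{\|v\|=1}\langle B^lv,v\rangle\le-\tfrac12\sqrt n .
\]
Each condition fails with probability $O(e^{-cn})$, so $\PP(E)\to1$. To check this
for the last one, let $y$ be the first column of $(B^l+(B^l)^T)/2$ with its first
entry set to zero. Put $\omega=y/\|y\|$ and $v=(e_1-\omega)/\sqrt2$, where $e_1$
is the first basis vector. Then
\[
\langle B^lv,v\rangle
=\tfrac12\big(B^l_{11}+\langle B^l\omega,\omega\rangle\big)-\|y\| .
\]
The two terms in parentheses are standard Gaussian, because $\omega$ is
independent of the lower right block of $B^l$. Also $2\|y\|^2$ is chi-squared with
$n-1$ degrees of freedom. So, except with probability $O(e^{-cn})$, both terms are
at most $\sqrt n/10$ and $\|y\|\ge\frac35\sqrt n$.

The matrices $U^l=k_l\,\mathrm{diag}(1,2,\dots,2)$ and $V^l=k_l\Id$ both have an
inverse of norm $Q_2l^\nu$. On $E$ we have $\de^2\|B^l\|^2/k_l=o(\de\sqrt n)$,
uniformly in $l\in I$. For any unit vector $v$, with component $v'$ orthogonal to
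$e_1$,
\begin{align*}
\langle(U^l+\de B^l)v,v\rangle
&\ge k_l+k_l\|v'\|^2-\de|B_{11}^l|-2\de\|B^l\|\,\|v'\|\\
&\ge k_l-\de|B^l_{11}|-\de^2\|B^l\|^2/k_l\;>\;O_l .
\end{align*}
For a unit vector $v$ minimizing $\langle B^lv,v\rangle$, the inequality
$t\le(t^2+k_l^2)/(2k_l)$ gives
\[
\|(V^l+\de B^l)v\|\le k_l+\de\langle B^lv,v\rangle+\de^2\|B^l\|^2/(2k_l)<O_l .
\]
Thus on $E$, a degree $l\in I$ is kept if $K^l=U^l$ and rejected if $K^l=V^l$.

\medskip\noindent\emph{Choice of the signal.}
Fix $x_0\in\Sph$ and write $Z_l=Z_l(x_0,\cdot)$. Laplace's formula
\cite[Theorem 8.21.2]{Sz} states that, for absolute constants $c_0>0$ and $t_0$,
\[
\sqrt{l\sin t}\;P_l(\cos t)=c_0\cos\big((l+\tfrac12)t-t_0\big)+O(1/l)
\]
uniformly for $1\le t\le2$. Hence $\|Z_l\|_1\gtrsim\sqrt l$. Let
$\Phi=\sum_{l\in I}\chi_lZ_l$ with signs $\chi_l=\pm1$. By the inequalities of
Khintchine and Cauchy--Schwarz, the average of $\|\Phi\|_1$ over all signs is at
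least
\[
c\int_{\Sph}\Big(\sum_{l\in I}Z_l^2\Big)^{1/2}
\ge c\,(\#I)^{-1/2}\sum_{l\in I}\|Z_l\|_1\gtrsim N\Lambda^{-1/2}.
\]
By orthogonality $\|\Phi\|_2\asymp N\Lambda^{-1/2}$. So we can fix signs with
$\|\Phi\|_1\asymp\|\Phi\|_2\asymp N\Lambda^{-1/2}$. Put
\[
f=\vartheta N^{-s}\sum_{j\in\mathcal L}\sum_{\ezj}
\langle\operatorname{sign}\Phi,\pje\rangle\pje .
\]
By \eqref{Lp}, $\|f\|_\infty\lesssim\vartheta N^{-s}$ and
$|\beta_j|_\pi\lesssim\vartheta N^{-s}$. Moreover $\beta_j=0$ unless
$2^j\asymp N$. So $f\in B^s_{\pi,r}(M)$ for a small constant $\vartheta>0$. By
\eqref{frame}, $\langle f,\Phi\rangle=\vartheta N^{-s}\|\Phi\|_1$.

\medskip\noindent\emph{Comparison of two operators.}
Take any member of $\mathcal K_\nu(Q_1,Q_2)$ and replace its blocks of degree
$l\in I$ in two ways: $K_\pm^l=U^l$ if $\chi_l=\pm1$, and $K^l_\pm=V^l$ otherwise.
This changes finitely many Fourier coefficients of the kernel, and both $K_+$ and
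$K_-$ belong to the class. Let $\widetilde f_\pm$ be the two estimators, computed
with the same $f$, $W$ and $B$. Their coefficients and thresholds agree at all
levels outside $\mathcal L$.

Assume $E$. Each $l\in I$ is kept for exactly one of the two operators; let $R^l$
be the corresponding inverse. By \eqref{frame}, the difference of the two
estimators before thresholding is
\[
h=\sum_{l\in I}\chi_l(f^l+\varrho^l),\qquad
\varrho^l=R^l(\ep W^l-\de B^lf^l),\qquad
\|\varrho^l\|\le\frac{3}{\kappa\Lambda}\Big(\frac\ep\de+\|f^l\|\Big).
\]
Since $\ep/\de\le\de^3\le N^{-3/2}$, the function $\varrho=\sum_{l\in I}\varrho^l$
has $\|\varrho\|_2=o(N^{-s})$. Therefore
\[
h(x_0)=\langle f+\varrho,\Phi\rangle\gtrsim N^{1-s}\Lambda^{-1/2},
\]
which tends to infinity because $s<1$.

Thresholding cannot remove this peak. Let $j\in\mathcal L$. If $S_j=\infty$, the
coefficients of level $j$ are already zero. Otherwise each of them moves by at
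most $S_j$, and $S_j\lesssim2^{-j}$ because $\|R^{l_j}\|\le1/O_{l_j}$ and
$\bep\le\bde^2\lesssim2^{-j/2}\bde$. By \eqref{Lp}, the function
$F=\widetilde f_+-\widetilde f_-$ satisfies $\|F-h\|_\infty\lesssim1$. Hence
$\|F\|_\infty\gtrsim N^{1-s}\Lambda^{-1/2}$.

The needlet coefficients of $F$ vanish unless $2^j\asymp N$. So \eqref{Lp} and the
inequality $|\cdot|_\infty\le2^{2j/p}|\cdot|_p$ give
$\|F\|_\infty\lesssim N^{2/p}\|F\|_p$. We conclude that
\[
2\mathcal R(\widetilde f)\ge\E\|\widetilde f_+-f\|_p+\E\|\widetilde f_--f\|_p
\ge\E\big[\|F\|_p\mathbf 1_E\big]\gtrsim N^{1-s-2/p}\Lambda^{-1/2}.\qedhere
\]
\end{proof}

\end{document}
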